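# The optimal rate of convergence for rectangular finite free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenca proved that the rectangular finite free convolution and the rectangular heat flow converge, in moments, to their free counterparts as the degree $d$ tends to infinity. We replace these limit theorems by inequalities that hold in every degree. For all polynomials with nonnegative zeros and all aspect ratios, the zero distribution of the rectangular convolution is within Kolmogorov distance $2/d$ of the rectangular free convolution. For the heat flow the bound is $1/d$. Both bounds are optimal up to a factor that is asymptotically at most 2. We also obtain the bound $1/d$ for the additive and multiplicative finite free convolutions.

## 1. Introduction

### 1.1 Setting

Let $\mathcal P_d$ be the set of monic polynomials of degree $d$ with all zeros in $[0,\infty)$. For a real-rooted polynomial $f$, let $\lambda_1(f)\le\lambda_2(f)\le\cdots$ be its zeros, $\mu_f$ their empirical distribution, and $N_f(x)$ the number of zeros that are $\le x$. We write $\|\cdot\|$ for the supremum norm on $\mathbb R$. The Kolmogorov distance $\mathrm d_K$ is the supremum distance between distribution functions.

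Throughout, $n\ge0$ is an integer, $m=d+n$ and $q=m/d$. The rectangular convolution [GM] is the bilinear operation on polynomials of degree at most $d$ given by

$$
x^{d-i}\boxplus_d^n x^{d-j}=\frac{(d-i)!\,(d-j)!}{d!\,(d-i-j)!}\cdot\frac{(m-i)!\,(m-j)!}{m!\,(m-i-j)!}\;x^{d-i-j},\tag{1}
$$

with value $0$ if $i+j>d$. Omitting the second fraction defines the additive convolution $\boxplus_d$. The rectangular heat flow is $e^{-\tau L_n}$, where $L_n=x^{-n}\partial_x x^{n+1}\partial_x$.

We transport Benaych-Georges's rectangular free convolution $\boxplus_q$ [BG] from symmetric measures to measures on $[0,\infty)$ by the map $x\mapsto x^2$. The rectangular Gaussian law of variance $\gamma$ becomes the Marchenko–Pastur law $\mathrm{MP}_{q,\gamma}$, with density

$$\frac{\sqrt{\big(4q\gamma^2-(qx-(q+1)\gamma)^2\big)_+}}{2\pi\gamma x}.$$

For the symmetric measures used in [Cu], every Kolmogorov distance below is halved.

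### 1.2 Previous results

We use three known facts.

**(K1)** [GM, Theorem 2.3] The set $\mathcal P_d$ is closed under $\boxplus_d^n$.

**(K2)** [Cu, Main Results II and III]; see also [Gr]. Let $d\to\infty$ and $1+n/d\to q_0\in[1,\infty)$. Suppose that $p_d,r_d\in\mathcal P_d$, and that $\mu_{p_d}\to\mu$ and $\mu_{r_d}\to\nu$ in moments, with $\mu,\nu$ compactly supported. Suppose also that $\tau_d(d+n)\to\gamma>0$. Then, in moments and hence weakly,

$$
\mu_{p_d\boxplus^n_d r_d}\to\mu\boxplus_{q_0}\nu,\qquad \mu_{e^{-\tau_dL_n}p_d}\to\mu\boxplus_{q_0}\mathrm{MP}_{q_0,\gamma}.
$$

In this form, which includes $n=0$, both limits follow from Main Result II(a),(b) of [Cu]. For the second, note that $e^{-\tau L_n}$ subtracts $\tau$ from the cumulant $K_2^{n,d}$ and fixes the other cumulants.

**(K3)** [BG] The operation $\boxplus_q$ extends to all probability measures and is jointly weakly continuous.

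The limit theorem (K2) is the result we improve. Later work includes high-degree limits of the rectangular heat flow by Cuenca and McSwiggen [CM], and limits for more general functions of $L_n$ by Campbell and Jalowy [CJ]. Perales [Pe] extended (K1) to real $n>-1$.

For the non-rectangular convolutions $\boxplus_d$ and $\boxtimes_d$, Fujie [Fu] proved weak convergence and convergence in Kolmogorov distance without compactness assumptions. The $1/d$ corrections to each fixed moment are studied in [AGP, APV].

The non-asymptotic comparisons with free convolution in [MSS, GM] concern the largest zero. Recently Kunisky, Spielman and Yu [KSY] proved that, for monic real-rooted $f,g$ of degree $d$,

$$
f^2\boxplus_{2d}g^2\le (f\boxplus_d g)^2\quad\text{on }\mathbb R,\tag{2}
$$

and likewise for $\boxtimes_d$. They deduced that the largest zero is nondecreasing under repeated squaring.

To my knowledge, no uniform rate in Kolmogorov distance was known for any of these convolutions.

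### 1.3 New results

**Theorem 1.** For all $d\ge1$, $n\ge0$ and $p,r\in\mathcal P_d$,

$$
\mathrm d_K\big(\mu_{p\boxplus_d^n r},\ \mu_p\boxplus_q\mu_r\big)\le \frac2d .
$$

If $r=(x-b)^d$, the bound is $1/d$. For $n=0$ and $p=r=(x-1)^d$, the distance equals $1/(d+1)$.

In particular, for every interval $I$, the number of zeros of $p\boxplus_d^nr$ in $I$ differs from $d\cdot(\mu_p\boxplus_q\mu_r)(I)$ by at most 4. This holds at all scales, including at edges and atoms.

**Theorem 2.** For all $d\ge1$, $n\ge0$, $\tau>0$ and $p\in\mathcal P_d$,

$$
\mathrm d_K\big(\mu_{e^{-\tau L_n}p},\ \mu_p\boxplus_q\mathrm{MP}_{q,\tau m}\big)\le\frac1d .
$$

For $p=x^d$ the distance is at least $1/(2d)$.

**Corollary 3.** For all $p,r\in\mathcal P_d$, all probability measures $\mu,\nu$ on $[0,\infty)$ and all $q_0\ge1$,

$$
\mathrm d_K\big(\mu_{p\boxplus_d^nr},\,\mu\boxplus_{q_0}\nu\big)\le \mathrm d_K(\mu_p,\mu)+\mathrm d_K(\mu_r,\nu)+|q-q_0|+\frac2d .
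$$

Both limits in (K2) hold weakly as soon as $\mu_{p_d}\to\mu$ and $\mu_{r_d}\to\nu$ weakly. No assumption on moments or supports is needed.

For polynomials $f,g$ with zeros $a_i,b_i$, recall that $f\boxtimes_dg=\frac1{d!}\sum_{\pi\in S_d}\prod_i(x-a_ib_{\pi(i)})$.

**Theorem 4.** For monic real-rooted $f,g$ of degree $d$, we have $\mathrm d_K(\mu_{f\boxplus_dg},\mu_f\boxplus\mu_g)\le1/d$. If $g\in\mathcal P_d$, then also $\mathrm d_K(\mu_{f\boxtimes_dg},\mu_f\boxtimes\mu_g)\le1/d$.

Theorems 1 and 2 come from the following finite statement.

**Theorem 5 (doubling).** Let $p,r\in\mathcal P_d$, $h=p\boxplus_d^nr$ and $H=p^2\boxplus_{2d}^{2n}r^2$. Then $\|N_H-2N_h\|\le2$. If $r=(x-b)^d$, then $\|N_H-2N_h\|\le1$.

**Method and credit.** As in [GM], we write $\boxplus_d^n$ as two successive additive convolutions. The use of repeated squaring, and of Cayley's operator and the Clebsch–Gordan decomposition to study it, is due to [KSY].

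Inequality (2) does not apply to our second convolution, because its input is not a product $f(u)g(v)$. Section 3 therefore constructs a cone of sums of squares that is closed under convolution, and extends (2) to the whole cone. The recursive definition of this cone is in the spirit of the Christoffel–Darboux identities of Heilmann and Lieb [HL]. Section 4 turns the inequalities into control of every zero.

## 2. Preliminaries

Let $\mathbb H$ be the open upper half-plane. A polynomial is *stable* if it does not vanish when all its variables lie in $\mathbb H$. The following operations send a stable polynomial to a stable polynomial or to zero (see [Wa]):

- polarization in a variable;
- differentiation in a direction with nonnegative entries;
- identification of variables;
- specialization of a variable to a real value.

Let $F$ have degree at most $k$ in each of $s,t$. It may depend on other variables. Define the *contraction* $\mathcal C_kF=\mathcal C_k^{s,t\to x}F$ by linear extension of $f(s)g(t)\mapsto(f\boxplus_kg)(x)$. By [MSS], or by direct expansion,

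$$
\mathcal C_k\Big[\prod_{i=1}^k(s+\alpha_i)(t+\beta_i)\Big]=\frac1{k!}\sum_{\pi\in S_k}\prod_{i=1}^k(x+\alpha_i+\beta_{\pi(i)}).\tag{3}
$$

The products $(s+\alpha)^k(t+\beta)^k$ span the domain. So $\mathcal C_k$ is determined by the rule that it sends them to $(x+\alpha+\beta)^k$.

**Lemma 6.** If $F$ is stable, then $\mathcal C_kF$ is stable or zero.

*Proof.* Polarize $s$ into $s^{(1)},\dots,s^{(k)}$ and $t$ into $t^{(1)},\dots,t^{(k)}$. Apply $\prod_i(\partial_{s^{(i)}}+\partial_{t^{(i)}})$, and set $s^{(i)}=x$, $t^{(i)}=0$. This composition sends $(s+\alpha)^k(t+\beta)^k$ to $(x+\alpha+\beta)^k$, so it equals $\mathcal C_k$. ∎

Put $P(s,u)=u^np(su)$ and $R(t,v)=v^nr(tv)$. Comparing monomials with (1) gives

$$
\mathcal C_m^{u,v\to y}\,\mathcal C_d^{s,t\to x}(PR)=y^n\,(p\boxplus_d^nr)(xy).\tag{4}
$$

The next lemma is the classical criterion for a common interlacing.

**Lemma 7.** Let $f,g$ be monic and real-rooted of the same degree. Then $\|N_f-N_g\|\le1$ if and only if $f+cg$ is real-rooted for all $c>0$.

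*Proof.* The function

$$\psi(z)=\sum_i\arg(z-\lambda_i(g))-\sum_i\arg(z-\lambda_i(f))$$

is a bounded harmonic branch of $\arg(g/f)$ on $\mathbb H$, and it tends to $0$ at infinity. Away from the zeros, its boundary values are $\pi(N_f-N_g)$. These vanish outside a compact set.

By the Poisson formula, $\|N_f-N_g\|\le1$ is equivalent to $|\psi|<\pi$ on $\mathbb H$. By connectedness, this is equivalent to $g/f$ taking no negative value on $\mathbb H$. ∎

**Lemma 8.** Let $f_\varepsilon,g_\varepsilon$, for $0\le\varepsilon\le1$, be continuous families of monic real-rooted polynomials of degrees $d$ and $2d$. Suppose that $f_0$ has simple zeros, that $g_0=f_0^2$, and that $g_\varepsilon<f_\varepsilon^2$ on $\mathbb R$ for $\varepsilon>0$. Then $\|N_{g_1}-2N_{f_1}\|\le1$.

*Proof.* For $\varepsilon>0$, the polynomial $g_\varepsilon$ is negative at $\lambda_k(f_\varepsilon)$. Hence $N_{g_\varepsilon}(\lambda_k(f_\varepsilon))$ is odd, and it is constant on $(0,1]$ by continuity of zeros. For small $\varepsilon$ it lies between $2k-2$ and $2k$, so it equals $2k-1$. Thus $\lambda_{2k-1}(g_1)<\lambda_k(f_1)<\lambda_{2k}(g_1)$ for every $k$. ∎

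## 3. A cone of sums of squares

### 3.1 Definition

We pass to homogeneous coordinates. A variable $s$ becomes a pair $(s_0,s_1)$, called a *port*. A polynomial $f(s)$ of formal degree $k$ becomes $s_0^kf(s_1/s_0)$. Each port $s$ has an independent copy $\bar s$. The bar never denotes complex conjugation.

A *form* is a real polynomial that is homogeneous in each of finitely many ports. If $F$ is a form, $\bar F$ denotes the same form in the copies. A *double form* is a real polynomial that, for each port $s$, is homogeneous of the same degree $k_s$ in $s$ and in $\bar s$. Its total degree is $\sum_sk_s$. Put

$$
\omega_s=s_0\bar s_1-s_1\bar s_0,\qquad \Omega_s=\partial_{s_1}\partial_{\bar s_0}-\partial_{s_0}\partial_{\bar s_1}.
$$

Thus $\Omega_s$ is minus Cayley's operator. Multiplication by $\omega_s$ raises $k_s$ by one, and $\Omega_s$ lowers it by one.

**Definition.** Zero is *admissible*. A nonzero double form $\Xi$ is admissible if both of the following hold.

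1. $\Xi$ is a finite sum of terms $F\bar F$, with $F$ a form.
2. For every port $s$ we can write $\Omega_s\Xi=\sum_w\omega_w\,\Xi_{sw}$, where $w$ runs over all ports and each $\Xi_{sw}$ is admissible.

Here the degrees of $\Xi_{sw}$ are those of $\Xi$, lowered once at $s$ and once at $w$. We take $\Xi_{sw}=0$ if a degree would be negative. The definition is therefore a recursion on total degree. The $\Xi_{sw}$ need not be unique.

By induction, admissible double forms of given degrees form a convex cone. Likewise, a product of admissible double forms on disjoint sets of ports is admissible.

**Lemma 9.** Let $P$ be either a product of real linear forms in one port $s$, or a real multiple of a product of factors

$$s_0,\quad s_1,\quad u_0,\quad u_1,\quad s_1u_1-as_0u_0\ \ (a\ge0).$$

Then $P\bar P$ is admissible.

*Proof.* Let $\ell_i=\xi_i\cdot s$, for $1\le i\le k$, be the factors that involve $s$. Either $\xi_i=(-a_iu_0,u_1)$, or $\xi_i$ is constant, in which case we put $a_i=0$. Write $P_i=P/\ell_i$ and $P_{ij}=P/(\ell_i\ell_j)$. Let $[\xi,\eta]$ be the determinant of two vectors. Then

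$$
\Omega_s(P\bar P)=-\sum_{i,j}[\xi_i,\bar\xi_j]\,P_i\bar P_j,\qquad [\xi_i,\bar\xi_i]=-a_i\omega_u .
$$

We have $\ell_j\xi_i-\ell_i\xi_j=[\xi_i,\xi_j]\,(s_1,-s_0)$. Taking the determinant of this vector with its copy gives

$$
\ell_j\bar\ell_j[\xi_i,\bar\xi_i]+\ell_i\bar\ell_i[\xi_j,\bar\xi_j]-\ell_j\bar\ell_i[\xi_i,\bar\xi_j]-\ell_i\bar\ell_j[\xi_j,\bar\xi_i]=\omega_s[\xi_i,\xi_j][\bar\xi_i,\bar\xi_j].
$$

Multiply by $P_{ij}\bar P_{ij}$ and sum over $i<j$. With $Q_{ij}=[\xi_i,\xi_j]P_{ij}$, we obtain

$$
\Omega_s(P\bar P)=k\,\omega_u\sum_ia_iP_i\bar P_i+\omega_s\sum_{i<j}Q_{ij}\bar Q_{ij}.\tag{5}
$$

Each $[\xi_i,\xi_j]$ is a real multiple of a monomial in $u_0,u_1$, possibly a constant. So $P_i$ and $Q_{ij}$ are of the same type as $P$. In the two-port case the same computation applies to $\Omega_u$. The lemma follows by induction on total degree. ∎

### 3.2 Closure under contraction

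Fix two ports $s,t$ and a real number $x$. Put

$$
D=\partial_{s_0}\partial_{t_1}+\partial_{s_1}\partial_{t_0}+x\,\partial_{s_1}\partial_{t_1},\qquad T\Xi=e^{D+\bar D}\,\Xi\,\big|_{s=t=\bar s=\bar t=0},
$$

where $\bar D$ is $D$ acting on the copies. The operator $T$ kills double forms with $k_s\ne k_t$.

If $F$ has degree $k$ in both $s$ and $t$, then $D^kF=k!^2\,\mathcal C_kF$. This can be checked on $(s_1+\alpha s_0)^k(t_1+\beta t_0)^k$. Hence

$$
T(F\bar F)=k!^2\;\mathcal C_kF\;\overline{\mathcal C_kF}.\tag{6}
$$

Under $T$, multiplication by $s_0$ acts as $\partial_{t_1}$, and multiplication by $s_1$ acts as $\partial_{t_0}+x\partial_{t_1}$. The same holds for the copies, and with $s,t$ exchanged. Therefore

$$
T(\omega_s\Xi)=T(\Omega_t\Xi),\qquad T(\omega_t\Xi)=T(\Omega_s\Xi).\tag{7}
$$

**Lemma 10.** Let $\Xi$ be admissible. Then $T\Xi$ is admissible in the remaining ports. Moreover, for every port $z$, including $s$ and $t$, we have $T\Omega_z\Xi=\sum_{w\ne s,t}\omega_w\Theta_w$ with all $\Theta_w$ admissible.

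*Proof.* We prove both claims together by induction on total degree. By (7),

$$
T\Omega_z\Xi=\sum_{w\ne s,t}\omega_w\,T\Xi_{zw}+T\Omega_t\Xi_{zs}+T\Omega_s\Xi_{zt}.\tag{8}
$$

The induction hypothesis applies to every term on the right, and this gives the second claim. For $z\ne s,t$ we have $\Omega_zT\Xi=T\Omega_z\Xi$. So $T\Xi$ satisfies condition 2 of the definition. Condition 1 follows from (6). ∎

### 3.3 The inequality

We first recall the Clebsch–Gordan decomposition for one port. Let $\mathcal H_j$ be the span of the double forms $(\ell\bar\ell)^j$, where $\ell=s_1+\alpha s_0$ and $\alpha\in\mathbb R$. This space is killed by $\Omega_s$. In degree $k$ we have $\Omega_s\omega_s-\omega_s\Omega_s=-(2k+2)$. So, with $\chi_j=j(j+1)$,

$$
\Omega_s(\omega_s^{k-j}f)=(\chi_j-\chi_k)\,\omega_s^{k-j-1}f\qquad(f\in\mathcal H_j,\ j<k).\tag{9}
$$

The spaces $\omega_s^{k-j}\mathcal H_j$, for $0\le j\le k$, thus lie in distinct eigenspaces of $\omega_s\Omega_s$. Setting $\bar s=s$ shows that $\dim\mathcal H_j\ge2j+1$. Since $\sum_{j\le k}(2j+1)=(k+1)^2$, their direct sum is the space of all double forms of degree $k$.

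Now suppose that $s,t$ are the only ports. A double form $\Xi$ of degrees $(k,l)$ has a unique expansion

$$\Xi=\sum_{i\le k,\ j\le l}\omega_s^{k-i}\omega_t^{l-j}\,\Xi^{ij},\qquad \Xi^{ij}\in\mathcal H_i\otimes\mathcal H_j.$$

Put $\phi_j(\Xi)=T\Xi^{jj}\in\mathbb R$, with $\phi_j(\Xi)=0$ for $j>\min(k,l)$. By the definition and (9),

$$
\begin{gathered}
\phi_j(\omega_s\Xi)=\phi_j(\omega_t\Xi)=\phi_j(\Xi),\\
\phi_j(\Omega_s\Xi)=(\chi_j-\chi_k)\phi_j(\Xi),\qquad \phi_j(\Omega_t\Xi)=(\chi_j-\chi_l)\phi_j(\Xi).
\end{gathered}\tag{10}
$$

When $k+l=2e$ is even, define

$$
E(\Xi)=\sum_{j=0}^eW_e(j)\,\phi_j(\Xi),\qquad W_e(j)=\prod_{i=j+1}^e(\chi_j-\chi_i).
$$

We need two identities for the case $k=l$.

First, **$E(\Xi)=T\Xi$ when $k=l$.** Indeed, for $i\le j$, equation (7) gives

$$T(\omega_s^{k-i}\omega_t^{k-j}\Xi^{ij})=T(\Omega_t^{k-i}\omega_t^{k-j}\Xi^{ij}).$$

By (9), this is $0$ if $i<j$, and it is $W_k(j)\phi_j(\Xi)$ if $i=j$. The case $i>j$ is symmetric.

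Second, let $\Xi^\Delta$ be the restriction of $\Xi$ to $\bar s=s$, $\bar t=t$. Then **$\phi_k(\Xi)=k!^2\,\mathcal C_{2k}(\Xi^\Delta)$ when $k=l$.** Both sides depend only on $\Xi^{kk}$. It therefore suffices to take $\Xi=F\bar F$ with $F=(s_1+\alpha s_0)^k(t_1+\beta t_0)^k$. Then both sides equal $k!^2(x+\alpha+\beta)^{2k}$.

Together with (6), these identities show that every form $F$ of degrees $(k,k)$ satisfies

$$
E(F\bar F)-\phi_k(F\bar F)=k!^2\big[(\mathcal C_kF)^2-\mathcal C_{2k}(F^2)\big].\tag{11}
$$

**Proposition 11.** Let $\Xi$ be admissible of degrees $(k,l)$, with $k+l=2e$. Then $E(\Xi)\ge0$. Moreover, if $e\ge1$ and $\theta\in[0,1]$ satisfies $\theta\chi_k+(1-\theta)\chi_l=\chi_e$, then

$$
E(\Xi)-\phi_e(\Xi)=\theta\big[E(\Xi_{ss})+E(\Xi_{st})\big]+(1-\theta)\big[E(\Xi_{ts})+E(\Xi_{tt})\big].\tag{12}
$$

*Proof.* Such a $\theta$ exists because $e$ lies between $k$ and $l$. Apply $\phi_j$ to the expansions of $\Omega_s\Xi$ and $\Omega_t\Xi$, and use (10). The convex combination of the two resulting equations is

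$$
(\chi_j-\chi_e)\phi_j(\Xi)=\theta\big[\phi_j(\Xi_{ss})+\phi_j(\Xi_{st})\big]+(1-\theta)\big[\phi_j(\Xi_{ts})+\phi_j(\Xi_{tt})\big].
$$

The four double forms on the right have total degree $2(e-1)$. Multiplying by $W_{e-1}(j)$ and summing over $j\le e-1$ gives (12).

We prove $E(\Xi)\ge0$ by induction on $e$. If $k=l$, which includes the case $e=0$, then $E(\Xi)=T\Xi$. By (6) this is a sum of squares of real numbers. If $k\ne l$, then $e>\min(k,l)$, so $\phi_e(\Xi)=0$. The right side of (12) is nonnegative by induction. ∎

In particular, suppose that $\Xi=F\bar F$ is admissible of degrees $(k,k)$, with $k\ge1$. Taking $\theta=1$ in (12) and using (11) gives

$$
k!^2\big[(\mathcal C_kF)^2-\mathcal C_{2k}(F^2)\big]=E(\Xi_{ss})+T\Xi_{st}\ \ge\ T\Xi_{st}\ \ge\ 0.\tag{13}
$$

When $F=f(s)g(t)$ this recovers (2).

## 4. Proof of the doubling theorem

### 4.1 One contraction

For $\alpha,\beta\in\mathbb C^d$, let

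$$U(\alpha,\beta)=\frac1{d!}\sum_{\pi\in S_d}\prod_i(\alpha_i+\beta_{\pi(i)}).$$

Let $V(\alpha,\beta)$ be the same expression in degree $2d$, with every $\alpha_i$ and every $\beta_i$ repeated twice. Both $U$ and $V$ are stable, by (3) and Lemma 6.

**Proposition 12.** For every $c\ge0$, the polynomial $U^2+cV$ is stable.

*Proof.* If $d=1$ then $V=U^2$. So let $d\ge2$.

*Real parameters.* Let $f=\prod_i(x+\alpha_i)$ and $g=\prod_i(x+\beta_i)$ each have simple real zeros. Put $h=f\boxplus_dg$ and $H=f^2\boxplus_{2d}g^2$. We claim that $H(x)<h(x)^2$ for every real $x$.

Take $F=f(s)g(t)$ and $\Xi=F\bar F$. By Lemma 9 and (5), $\Xi$ is admissible, with $\Xi_{st}=0$ and

$$\Xi_{ss}=\sum_{i<j}(\alpha_i-\alpha_j)^2f_{ij}\bar f_{ij}\,g\bar g.$$

Here subscripts on $f$ and $g$ denote omitted factors. Apply (13) to $\Xi$, and then (12) to $\Xi_{ss}$. The latter has degrees $(d-2,d)$, so its $\theta$ is less than 1. We get

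$$
d!^2\big(h(x)^2-H(x)\big)\ge(1-\theta)(d-2)!^2\sum_{i<j,\ k<l}(\alpha_i-\alpha_j)^2(\beta_k-\beta_l)^2\,(f_{ij}\boxplus_{d-2}g_{kl})(x)^2 .
$$

By Lagrange interpolation, the $f_{ij}$ span all polynomials of degree at most $d-2$, and so do the $g_{kl}$. Since $1\boxplus_{d-2}x^{d-2}=1$, some term of the sum is nonzero. This proves the claim.

Now replace $\beta$ by $\varepsilon\beta$. The polynomials $h,H$ are real-rooted by Lemma 6, and at $\varepsilon=0$ they equal $f,f^2$. Lemmas 8 and 7 show that $h^2+cH$ is real-rooted for all $c\ge0$. By continuity, this holds for all real $\alpha,\beta$.

*Complex parameters.* Let $\mathbf 1=(1,\dots,1)\in\mathbb R^{2d}$. Let $\psi$ be the continuous branch of $\arg(V/U^2)$ on $\mathbb H^{2d}$ with $\psi(i\mathbf 1)=0$. It suffices to show that $|\psi|<\pi$.

For real $\xi=(\alpha,\beta)$ and $z\in\mathbb H$, we have $(V/U^2)(\xi+z\mathbf1)=H(2z)/h(2z)^2$. By the first part, this is never negative. By homogeneity,

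$$\psi(\xi+iy\mathbf1)=\psi(\xi/y+i\mathbf1)\to0\qquad(y\to\infty).$$

Hence $|\psi(\xi+z\mathbf1)|<\pi$ for all real $\xi$ and all $z\in\mathbb H$.

Every point of $\mathbb H^{2d}$ has the form $\xi+i\eta+i\varepsilon\mathbf1$, with $\xi$ real, $\eta$ entrywise nonnegative and $\varepsilon>0$. Consider the function $z\mapsto\psi(\xi+z\eta+i\varepsilon\mathbf1)$. It is an argument of a rational function with no zeros or poles in the closed upper half-plane, so it is bounded and harmonic. For real $z$ its modulus is less than $\pi$, by the previous paragraph. The Poisson formula gives the same bound at $z=i$. ∎

### 4.2 Proof of Theorem 5

Let $a_i,b_j$ be the zeros of $p,r$, and let $P,R$ be as in (4). Define

$$
F=\mathcal C_d^{s,t\to x}(PR),\qquad G=\mathcal C_{2d}^{s,t\to x}(P^2R^2).
$$

These are polynomials in $x,u,v$. From now on, every contraction of $u,v$ is evaluated at $y=1$. By (4), we have $h=\mathcal C_mF$ and $H=\mathcal C_{2m}G$. We compare $h^2$ and $H$ through the intermediate polynomial

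$$Z=\mathcal C_{2m}(F^2).$$

The leading term of $F$ in $x$ is $x^d(uv)^m$, so $Z$ is monic of degree $2d$. We claim that

$$
Z+cH\ \text{ and }\ h^2+cZ\ \text{ are real-rooted for all }c\ge0.\tag{14}
$$

By continuity, it suffices to prove (14) when $p$ and $r$ each have simple positive zeros.

*Step 1: $Z+cH$.* Put $\alpha_i=x-a_i/u$ and $\beta_j=-b_j/v$. By (3),

$$
F=(uv)^m\,U(\alpha,\beta),\qquad G=(uv)^{2m}\,V(\alpha,\beta).\tag{15}
$$

If $x,u,v\in\mathbb H$, then all $\alpha_i,\beta_j$ lie in $\mathbb H$. So $F^2+cG$ is stable by Proposition 12. Lemma 6 shows that $Z+cH$ is real-rooted. In particular, $Z$ is real-rooted.

*Step 2: $h^2+cZ$.* Fix a real $x$, and let $T$ contract the ports $s,t$. In homogeneous coordinates,

$$P=u_1^n\prod_i(s_1u_1-a_is_0u_0),\qquad R=v_1^n\prod_j(t_1v_1-b_jt_0v_0).$$

By Lemma 9, $\Theta=P\bar PR\bar R$ is admissible. By (6) and Lemma 10, so is $\Xi=F\bar F=d!^{-2}\,T\Theta$. It has degrees $(m,m)$ in the ports $u,v$.

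To obtain a strict inequality, we identify one term of $\Xi_{uv}$. Let $P_i,R_j$ be obtained by omitting the factors containing $a_i,b_j$. By (5), we may choose

$$
\Theta_{us}=m\sum_ia_iP_i\bar P_iR\bar R,\qquad (\Theta_{us})_{tv}=md\sum_{i,j}a_ib_jP_i\bar P_iR_j\bar R_j .
$$

Expand $T\Omega_u\Theta$ by (8). Expand its term $T\Omega_t\Theta_{us}$ by (8) again. This produces the term $\omega_vT\big((\Theta_{us})_{tv}\big)$. By Lemma 10, every other term is a combination of $\omega_u$ and $\omega_v$ with admissible coefficients. Thus we may choose

$$\Xi_{uv}=d!^{-2}\,T\big((\Theta_{us})_{tv}\big)+(\text{an admissible double form}).$$

Now apply (13) to the ports $u,v$, and evaluate the resulting terms by (6) and (4). With $p_i=p/(x-a_i)$ and $r_j=r/(x-b_j)$, this gives

$$
h(x)^2-Z(x)\ \ge\ \frac1{md}\sum_{i,j}a_ib_j\,\big(p_i\boxplus_{d-1}^nr_j\big)(x)^2 .\tag{16}
$$

The $p_i$ span all polynomials of degree at most $d-1$, and so do the $r_j$. Since $1\boxplus_{d-1}^nx^{d-1}=1$, the right side of (16) is positive for every real $x$.

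Replace each $b_j$ by $\varepsilon b_j$. At $\varepsilon=0$ we have $F=v^mu^np(xu)$, so $h=p$ and $Z=p^2$. Lemmas 8 and 7 show that $h^2+cZ$ is real-rooted. This proves (14).

*Conclusion.* For all $p,r\in\mathcal P_d$, statement (14) and Lemma 7 give

$$\|N_H-N_Z\|\le1,\qquad \|N_Z-2N_h\|\le1.$$

Hence $\|N_H-2N_h\|\le2$.

If $r=(x-b)^d$, then all the $\beta_j$ in (15) are equal, so $V(\alpha,\beta)=U(\alpha,\beta)^2$. In that case $G=F^2$ and $H=Z$, and the bound is 1. ∎

## 5. Proofs of the main results

We use repeatedly that $\mathrm d_K$ is jointly lower semicontinuous under weak convergence. This holds because it may be computed at common continuity points of the two limiting distribution functions.

### Proof of Theorem 1

Let $h_j=p^{2^j}\boxplus_{2^jd}^{2^jn}r^{2^j}$. The measures $\mu_p,\mu_r$ and the ratio $q$ do not change along this sequence. So (K2) gives $\mu_{h_j}\to\mu_p\boxplus_q\mu_r$. By Theorem 5,

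$$\mathrm d_K(\mu_{h_j},\mu_{h_{j+1}})\le \frac{2}{2^{j+1}d}.$$

Summing over $j\ge0$ gives $2/d$. If $r=(x-b)^d$, every term is halved.

Now let $n=0$ and $p=r=(x-1)^d$. By (1), the coefficient of $(-1)^kx^{d-k}$ in $h_0$ is

$$
\sum_{i+j=k}\binom{d-k+i}{i}\binom{d-k+j}{j}=\binom{2d+1-k}{k}.
$$

These are the coefficients of a Chebyshev polynomial of the second kind, and

$$h_0(4\cos^2\vartheta)=\frac{\sin((2d+2)\vartheta)}{\sin2\vartheta}.$$

Hence $\lambda_k(h_0)=4\sin^2\frac{k\pi}{2d+2}$. Letting $d\to\infty$ and using (K2) shows that $\delta_1\boxplus_1\delta_1$ has distribution function $\frac2\pi\arcsin(\sqrt x/2)$ on $[0,4]$. Its value at $\lambda_k(h_0)$ is $k/(d+1)$. The distance is therefore

$$
\max_{1\le k\le d}\max\Big(\frac kd-\frac k{d+1},\ \frac k{d+1}-\frac{k-1}d\Big)=\frac1{d+1}.\qquad\blacksquare
$$

### Proof of Theorem 2

By (1), every polynomial $f$ of degree at most $M$ satisfies

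$$
f\boxplus_M^n(x-b)^M=\sum_{k=0}^M\frac{(-b)^k\,(M+n-k)!}{k!\,(M+n)!}\,L_n^kf.\tag{17}
$$

Take $M>d$, $b=\tau(M+n)$ and $f=p(x)(1-\varepsilon x)^{M-d}$, with $\varepsilon>0$. Then $f$ is a nonzero multiple of an element of $\mathcal P_M$. By the second part of Theorem 5 and Lemma 7, the polynomial

$$
\big(f\boxplus_M^n(x-b)^M\big)^2+c\,\big(f^2\boxplus_{2M}^{2n}(x-b)^{2M}\big)
$$

is real-rooted for every $c\ge0$.

Let $\varepsilon\to0$ and then $M\to\infty$. By (17), the two convolutions tend to $e^{-\tau L_n}p$ and $e^{-\tau L_{2n}/2}p^2$. By (K1) and Hurwitz's theorem, these limits lie in $\mathcal P_d$ and $\mathcal P_{2d}$, and

$$(e^{-\tau L_n}p)^2+c\,e^{-\tau L_{2n}/2}p^2$$

is real-rooted.

Put $g_j=\exp(-2^{-j}\tau L_{2^jn})\,p^{2^j}$. Applying the preceding statement at each level $j$, Lemma 7 gives $\mathrm d_K(\mu_{g_j},\mu_{g_{j+1}})\le1/(2^{j+1}d)$. By (K2), $\mu_{g_j}\to\mu_p\boxplus_q\mathrm{MP}_{q,\tau m}$. Summing over $j$ gives the upper bound.

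For $p=x^d$ the free law is $\mathrm{MP}_{q,\tau m}$, which has no atoms. The empirical distribution function has a jump of size at least $1/d$. So the distance is at least $1/(2d)$. ∎

### Proof of Corollary 3

We need two finite estimates. For $p,p',r\in\mathcal P_d$,

$$
\|N_{p\boxplus_d^nr}-N_{p'\boxplus_d^nr}\|\le\|N_p-N_{p'}\|,\qquad \|N_{p\boxplus_d^{n+1}r}-N_{p\boxplus_d^nr}\|\le1.\tag{18}
$$

Here $p'$ is a second polynomial, not a derivative. The first estimate is a rectangular analogue of the triangle inequalities in [Fu].

To prove it, suppose first that $\|N_p-N_{p'}\|\le1$. For $c>0$, the polynomial $(p+cp')/(1+c)$ is real-rooted by Lemma 7. It has no negative zeros, since $p$ and $p'$ have the same sign there. By (K1), its convolution with $r$ is real-rooted, and Lemma 7 gives the claim. In general, join $p$ to $p'$ through the polynomials with counting functions

$$\max\big(N_p-j,\ \min(N_{p'},N_p+j)\big),\qquad j=0,1,\dots,\|N_p-N_{p'}\|.$$

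Consecutive counting functions differ by at most 1.

For the second estimate, let $F$ be the stable polynomial of Section 4.2. Checking monomials at $y=1$ gives

$$\mathcal C_{m+1}[(u+v-1)F]=\frac{m+2}{m+1}\,\mathcal C_mF.$$

So, by (4),

$$
\mathcal C_{m+1}\big[(uv+c(u+v-1))F\big]=p\boxplus_d^{n+1}r+c\,\frac{m+2}{m+1}\,(p\boxplus_d^nr).
$$

The factor $uv+c(u+v-1)=(u+c)(v+c)-c(c+1)$ is stable for $c>0$. Lemmas 6 and 7 complete the proof of (18).

Next we show that, for all probability measures on $[0,\infty)$ and all $q_0,q_1\ge1$,

$$
\mathrm d_K(\mu\boxplus_{q_0}\nu,\ \mu'\boxplus_{q_1}\nu')\le \mathrm d_K(\mu,\mu')+\mathrm d_K(\nu,\nu')+|q_0-q_1|.\tag{19}
$$

If the measures have compact support, approximate each measure $\rho$ by the polynomial in $\mathcal P_M$ with counting function $\lfloor M\rho((-\infty,x])\rfloor$. Use the rectangular parameters $\lfloor(q_i-1)M\rfloor$. Apply (18), divide by $M$, and let $M\to\infty$ using (K2).

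In general, first push the measures forward under $x\mapsto\min(x,A)$. This does not increase $\mathrm d_K$. Then let $A\to\infty$ using (K3).

Theorem 1 and (19) give the inequality in Corollary 3. They also show that $\mu_{p_d\boxplus_d^nr_d}$ is within $2/d+|q-q_0|$ of $\mu_{p_d}\boxplus_{q_0}\mu_{r_d}$. By (K3), the latter converges weakly to $\mu\boxplus_{q_0}\nu$.

The heat flow is treated in the same way, using Theorem 2 and the weak continuity of $\mathrm{MP}_{q,\gamma}$ in its parameters. ∎

### Proof of Theorem 4

For $h=f\boxplus_dg$ and $H=f^2\boxplus_{2d}g^2$, the proof of Proposition 12 shows that $h^2+cH$ is real-rooted for all $c\ge0$.

Now let $h=f\boxtimes_dg$ and $H=f^2\boxtimes_{2d}g^2$. Suppose first that the zeros $b_j$ of $g$ are positive, and let $a_k$ be the zeros of $f$. For $x\in\mathbb H$ and small $\varepsilon>0$, the numbers $\alpha_k=-a_k+i\varepsilon$ and $\beta_j=x/b_j-i\varepsilon$ lie in $\mathbb H$. Moreover,

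$$h(x)=\Big(\prod_jb_j\Big)U(\alpha,\beta),\qquad H(x)=\Big(\prod_jb_j\Big)^2V(\alpha,\beta).$$

So $h$, $H$ and $h^2+cH$ are real-rooted, by the stability of $U,V$ and Proposition 12. By continuity this extends to $b_j\ge0$.

In both cases Lemma 7 gives $\|N_H-2N_h\|\le1$. Under repeated squaring of $f$ and $g$, the zero distributions converge weakly to $\mu_f\boxplus\mu_g$ by [AP, Corollary 5.5], and to $\mu_f\boxtimes\mu_g$ by [AGP, Theorem 1.4]. Summing as in the proof of Theorem 1 gives $1/d$. ∎

## 6. What remains open

Theorem 1 places the best universal constant in $[1,2]$. It equals 1 when one input has only one distinct zero. We do not determine whether it equals 1 in general. As in [Cu], the parameter $n$ is an integer here, and we do not treat the real parameters of [Pe].

## References

[AGP] O. Arizmendi, J. Garza-Vargas, D. Perales, *Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions*, Trans. Amer. Math. Soc. 376 (2023), 4383–4420.

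[AP] O. Arizmendi, D. Perales, *Cumulants for finite free convolution*, J. Combin. Theory Ser. A 155 (2018), 244–266.

[APV] O. Arizmendi, D. Perales, J. Vazquez-Becerra, *Finite free convolution: infinitesimal distributions*, arXiv:2505.01705.

[BG] F. Benaych-Georges, *Rectangular random matrices, related convolution*, Probab. Theory Related Fields 144 (2009), 471–515.

[CJ] A. Campbell, J. Jalowy, *Pólya–Schur problems and free probability*, arXiv:2605.31356.

[CM] C. Cuenca, C. McSwiggen, *The rectangular finite free heat flow*, arXiv:2606.06859.

[Cu] C. Cuenca, *Cumulants in rectangular finite free probability and beta-deformed singular values*, arXiv:2409.04305.

[Fu] K. Fujie, *Regularity and convergence properties of finite free convolutions*, arXiv:2505.15575.

[GM] A. Gribinski, A. W. Marcus, *A rectangular additive convolution for polynomials*, Combinatorial Theory 2 (2022), no. 1.

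[Gr] A. Gribinski, *A theory of singular values for finite free probability*, J. Theoret. Probab. 37 (2024), 1257–1298.

[HL] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

[KSY] D. Kunisky, D. A. Spielman, X. Yu, *Inequalities for rank-two permanents and finite free convolutions*, arXiv:2608.28520.

[MSS] A. W. Marcus, D. A. Spielman, N. Srivastava, *Finite free convolutions of polynomials*, Probab. Theory Related Fields 182 (2022), 807–848.

[Pe] D. Perales, *The generalized finite free rectangular convolution preserves polynomials with all nonnegative roots*, arXiv:2612.08452.

[Wa] D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011), 53–84.
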